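\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\begin{document}

\centerline{\Large\bf Concave functions and expansive congruences:}
\vskip 10pt
\centerline{\Large\bf a rank one proof}

\vskip 20pt\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small {\bf Abstract.} Consider positive semidefinite matrices $A_i$ and matrices $Z_i$ of the same size with $Z_i^*Z_i\ge I$. A theorem of Bourin and Lee asserts that
$$
\left\| f\left(\sum Z_i^*A_iZ_i\right)\right\| \le \left\| \sum Z_i^*f(A_i)Z_i\right\|
$$
whenever $f:[0,\infty)\to[0,\infty)$ is concave and the norm is symmetric. We give a short proof which needs only the spectral theorem, a supporting line of $f$ and Ky Fan's principles. It involves no operator concave function and no approximation. The same argument identifies the positive linear maps for which such an inequality holds.

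\vskip 5pt\noindent
Mathematics Subject Classification: 15A60, 47A30}

\vskip 25pt\noindent{\large\bf 1. Introduction}\vskip 10pt

An inequality can be immediate for numbers and yet hard to establish for matrices. Take a concave function $f:[0,\infty)\to[0,\infty)$ and a number $s=\sum z_ia_i>0$, where $a_i\ge0$ and $z_i\ge1$. Each $a_i$ lies in $[0,s]$, so that
\begin{equation}\label{scalar}
\frac{f(s)}{s}\,a_iz_i\le f(a_i)z_i,
\end{equation}
and a summation gives $f(s)\le\sum z_if(a_i)$. The matrix version of this inequality is the main theorem of Bourin and Lee [7]. Section 2 describes how it was obtained. In Section 3 we show that the scalar argument itself works for matrices, once these are split into rank one pieces.

Capital letters denote complex $n$-by-$n$ matrices unless otherwise stated, and positive means positive semidefinite. A matrix $Z$ is expansive when $Z^*Z\ge I$. A norm is symmetric when it is unchanged by left and right multiplication by unitaries. A by-product of the proof is:

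\vskip 10pt\noindent
{\bf Theorem 1.1.} {\it Let $\Phi$ be a positive linear map from a finite direct sum $\mathcal A$ of full matrix algebras into the $n$-by-$n$ matrices. The inequality
$$
\|f(\Phi(A))\|\le\|\Phi(f(A))\|
$$
holds for all positive $A\in\mathcal A$, all symmetric norms and all concave $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$ if and only if $\rank\Phi(P)\le\Tr\Phi(P)$ for every rank one orthogonal projection $P\in\mathcal A$.}

\vskip 10pt\noindent
The map $\bigoplus X_i\mapsto\sum Z_i^*X_iZ_i$ meets this condition when the $Z_i$ are expansive. Bourin asked in [6, Section 1] for a formulation in terms of positive linear maps.

\vskip 20pt\noindent{\large\bf 2. Earlier results and proofs}\vskip 10pt

The subject began with two trace inequalities, one for sums, due to Rotfel'd [13], and one for expansive congruences, due to Bourin [4]. Both were later extended to all symmetric norms. For congruences this was done in [5]:

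\vskip 10pt\noindent
{\bf Theorem 2.1.} {\it If $A\ge0$, $Z$ is expansive and $f:[0,\infty)\to[0,\infty)$ is concave, then every symmetric norm satisfies $\|f(Z^*AZ)\|\le\|Z^*f(A)Z\|$.}

\vskip 10pt
For sums, Ando and Zhan [1] treated operator concave functions. Kosem [11] obtained the reverse inequality for non-negative convex functions vanishing at $0$, as well as the concave case for the operator norm. The general statement is due to Bourin and Uchiyama [8]:

\vskip 10pt\noindent
{\bf Theorem 2.2.} {\it If $A,B\ge0$ and $f:[0,\infty)\to[0,\infty)$ is concave, then every symmetric norm satisfies $\|f(A+B)\|\le\|f(A)+f(B)\|$.}

\vskip 10pt
The theorem of Bourin and Lee contains both results. The simplest earlier proof known to us is theirs, and it has four stages. The operator concave case of Theorem 2.2 is first combined with Hansen's inequality [9]. Passing to inverse functions gives a reverse inequality for certain convex functions. This extends by approximation to the angle functions $(t-a)_+$, and from their positive combinations to all non-negative convex functions vanishing at $0$. A compression to a spectral subspace finally leads back to concave functions. A decomposition into piecewise linear functions also underlies the recent work of Li [12] on Schatten norm analogues for arbitrary matrices.

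None of these results is used below, but some ideas are borrowed. As in [7, 8], we test the inequality on the leading eigenvectors of the sum. Dividing each summand by the whole sum is a device found in the proof of the unitary orbit inequality of Aujla and Bourin [2]. Controlling partial sums through a single change of sign is classical, see for instance Karlin and Novikoff [10]. What appears to be new is that the theorem can be checked on each rank one summand separately, by inequality \eqref{term} below.

\vskip 20pt\noindent{\large\bf 3. The general inequality and its proof}\vskip 10pt

Here is the result of Bourin and Lee [7].

\vskip 10pt\noindent
{\bf Theorem 3.1.} {\it If $A_1,\dots,A_m$ are positive, $Z_1,\dots,Z_m$ are expansive and $f:[0,\infty)\to[0,\infty)$ is concave, then every symmetric norm satisfies
$$
\left\| f\left(\sum_{i=1}^m Z_i^*A_iZ_i\right)\right\| \le \left\| \sum_{i=1}^m Z_i^*f(A_i)Z_i\right\|.
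$$}

\noindent We rely on two textbook facts.

\vskip 5pt\noindent
1) Let $X,Y\ge0$. Suppose that, for each $k$, the sum of the $k$ largest eigenvalues of $X$ is at most the sum $Y_{11}+\dots+Y_{kk}$ of diagonal entries of $Y$. Then $\|X\|\le\|Y\|$ for all symmetric norms. This is Ky Fan's maximum principle followed by his dominance theorem [3, Chapters II and IV].

\vskip 5pt\noindent
2) A concave $f:[0,\infty)\to[0,\infty)$ is non-decreasing and has a supporting line at each $a>0$: there are $c,d$ such that $f(t)\le c+dt$ for all $t\ge0$, with equality at $t=a$. In particular $c\ge f(0)\ge0$.

\vskip 10pt\noindent
{\bf Proof of Theorem 3.1.} Put $S=\sum Z_i^*A_iZ_i$ and $T=\sum Z_i^*f(A_i)Z_i$. Choose an orthonormal basis in which $S$ is diagonal, with entries $s_1\ge\dots\ge s_n$, and let $r=\rank S$. Since $f$ is non-decreasing, by Fact 1 it is enough to prove that
\begin{equation}\label{goal}
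\sum_{j=1}^k f(s_j)\le\sum_{j=1}^k T_{jj},\qquad k=1,\dots,n.
\end{equation}
Subtracting $f(0)$ from $f$ lowers the left side by $kf(0)$, and the right side by at least as much, because $\sum Z_i^*Z_i\ge I$. So we may suppose that $f(0)=0$. Then $f(s_j)=0\le T_{jj}$ for $j>r$, and we may also suppose that $k\le r$.

\vskip 5pt
Step 1. Write each $A_i$ as a sum of terms $a\,vv^*$, where $v$ is a unit eigenvector with eigenvalue $a>0$, and put $w=Z_i^*v$. This produces a finite list of pairs $(a,w)$ with
\begin{equation}\label{split}
S=\sum_{(a,w)}a\,ww^*,\qquad T=\sum_{(a,w)}f(a)\,ww^*.
\end{equation}
Each $w$ satisfies $w^*w\ge1$, since $Z_iZ_i^*$ has the same eigenvalues as $Z_i^*Z_i$.

\vskip 5pt
Step 2. Fix one pair $(a,w)$. We claim that the coordinates $w_j$ of $w$ satisfy
\begin{equation}\label{sign}
\sum_{j=1}^k\Big(1-\frac{a}{s_j}\Big)|w_j|^2\ge0,\qquad k=1,\dots,r.
\end{equation}
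By \eqref{split} we have $a\,ww^*\le S$, so that $w_j=0$ for $j>r$. Set $q=\sum_{j\le r}|w_j|^2/s_j$. Evaluating the quadratic forms of $a\,ww^*$ and $S$ at the vector $(w_1/s_1,\dots,w_r/s_r,0,\dots,0)$ gives $aq^2\le q$. Hence $aq\le1\le w^*w$, which is \eqref{sign} for $k=r$. Now let $k<r$. If $s_k\ge a$, all the terms in \eqref{sign} are non-negative. If $s_k<a$, the terms of index $k+1,\dots,r$ are non-positive, so the sum up to $k$ is at least the sum up to $r$. The claim follows.

\vskip 5pt
Step 3. Let $c+dt$ be a supporting line of $f$ at $a$. For every $s>0$,
$$
f(a)-\frac{a}{s}f(s)\ \ge\ c+da-\frac{a}{s}(c+ds)\ =\ c\Big(1-\frac{a}{s}\Big).
$$
Take $s=s_j$, multiply by $|w_j|^2$ and add over $j\le k$. As $c\ge0$, \eqref{sign} yields the analogue of \eqref{scalar},
\begin{equation}\label{term}
\sum_{j=1}^k\frac{f(s_j)}{s_j}\,a|w_j|^2\ \le\ \sum_{j=1}^k f(a)|w_j|^2.
\end{equation}
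Finally, sum \eqref{term} over all pairs $(a,w)$. By \eqref{split}, the numbers $a|w_j|^2$ add up to $s_j$ and the numbers $f(a)|w_j|^2$ add up to $T_{jj}$. We obtain \eqref{goal}. \qquad$\Box$

\vskip 10pt
The proof allows singular matrices and a discontinuity of $f$ at $0$. It gives Theorems 2.1 and 2.2 as special cases. The convex counterpart is deduced in the way indicated in [7].

\vskip 10pt\noindent
{\bf Corollary 3.2.} {\it With $A_i$ and $Z_i$ as above, if $g:[0,\infty)\to[0,\infty)$ is convex and $g(0)=0$, then every symmetric norm satisfies
$$
\left\|\sum Z_i^*g(A_i)Z_i\right\|\le\left\|g\left(\sum Z_i^*A_iZ_i\right)\right\|.
$$
This applies in particular to $g(t)=t^p$, $p\ge1$.}

\vskip 10pt\noindent
{\bf Proof.} Replacing $g$ by $g(t)+\varepsilon t$ and letting $\varepsilon\downarrow0$ afterwards, we may suppose that $g$ is an increasing bijection of $[0,\infty)$. Its inverse $f$ is concave. By Theorem 3.1 for the matrices $g(A_i)$ and the Ky Fan norms, the eigenvalues of $f(\sum Z_i^*g(A_i)Z_i)$ are weakly majorized by those of $\sum Z_i^*A_iZ_i$. It remains to apply $g$, since increasing convex functions preserve weak majorization [3, Section II.3]. \qquad$\Box$

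\vskip 10pt
Once $f(0)=0$, expansiveness serves only to get \eqref{sign} for $k=r$. This observation leads to the statement given in the Introduction.

\vskip 10pt\noindent
{\bf Proof of Theorem 1.1.} For necessity take the trace norm, $f(t)=\min\{t,1\}$ and $A=\tau P$. When $\tau$ is large, the inequality reads $\rank\Phi(P)\le\Tr\Phi(P)$.

For sufficiency, write a spectral decomposition $A=\sum aP$ with $a>0$ and rank one projections $P\in\mathcal A$, and put $W=\Phi(P)$. Then $S=\Phi(A)=\sum aW$ and $T=\Phi(f(A))=\sum f(a)W$. Repeat the proof of Theorem 3.1 with $W$ in place of $ww^*$ and $W_{jj}$ in place of $|w_j|^2$. Only \eqref{sign} for $k=r$ has to be checked again. Since $0\le aW\le S$, the matrix $W$ vanishes on the kernel of $S$. On the range of $S$, the operator $aS^{-1/2}WS^{-1/2}$ is a positive contraction with the same rank as $W$. Taking its trace,
$$
a\sum_{j=1}^r\frac{W_{jj}}{s_j}\le\rank W\le\Tr W=\sum_{j=1}^rW_{jj}.\qquad\Box
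$$

\vskip 10pt
Bourin and Lee also note that Theorem 3.1 holds for the operator norm $\|\cdot\|_\infty$ and bounded operators on any Hilbert space, provided that the expansive operators $Z_i$ are invertible. For completeness we derive this from \eqref{scalar}, in the spirit of Kosem's short proof for sums [11]. Define $S$ and $T$ as in the proof of Theorem 3.1 and let $s=\|S\|_\infty$. If $s=0$, then $T\ge f(0)I=f(S)$. If $s>0$, then $Z_i^*A_iZ_i\le sI\le sZ_i^*Z_i$, and invertibility gives $A_i\le sI$. Therefore $f(A_i)\ge s^{-1}f(s)A_i$, whence $T\ge s^{-1}f(s)S$ and
$$
\|T\|_\infty\ge f(s)\ge\|f(S)\|_\infty.
$$

\vskip 15pt\noindent{\bf References}

{\small
\vskip 5pt\noindent
[1] T.\ Ando and X.\ Zhan, Norm inequalities related to operator monotone functions, Math.\ Ann.\ 315 (1999) 771--780.

\vskip 5pt\noindent
[2] J.\ S.\ Aujla and J.-C.\ Bourin, Eigenvalue inequalities for convex and log-convex functions, Linear Algebra Appl.\ 424 (2007) 25--35.

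\vskip 5pt\noindent
[3] R.\ Bhatia, Matrix Analysis, Graduate Texts in Mathematics 169, Springer, New York, 1997.

\vskip 5pt\noindent
[4] J.-C.\ Bourin, Convexity or concavity inequalities for Hermitian operators, Math.\ Inequal.\ Appl.\ 7 (2004) 607--620.

\vskip 5pt\noindent
[5] J.-C.\ Bourin, A concavity inequality for symmetric norms, Linear Algebra Appl.\ 413 (2006) 212--217.

\vskip 5pt\noindent
[6] J.-C.\ Bourin, Matrix subadditivity inequalities and block-matrices, arXiv:0805.1954.

\vskip 5pt\noindent
[7] J.-C.\ Bourin and E.-Y.\ Lee, Concave functions of positive operators, sums, and congruences, J.\ Operator Theory 63 (2010) 151--157; arXiv:0804.0845.

\vskip 5pt\noindent
[8] J.-C.\ Bourin and M.\ Uchiyama, A matrix subadditivity inequality for $f(A+B)$ and $f(A)+f(B)$, Linear Algebra Appl.\ 423 (2007) 512--518.

\vskip 5pt\noindent
[9] F.\ Hansen, An operator inequality, Math.\ Ann.\ 246 (1980) 249--250.

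\vskip 5pt\noindent
[10] S.\ Karlin and A.\ Novikoff, Generalized convex inequalities, Pacific J.\ Math.\ 13 (1963) 1251--1279.

\vskip 5pt\noindent
[11] T.\ Kosem, Inequalities between $\|f(A+B)\|$ and $\|f(A)+f(B)\|$, Linear Algebra Appl.\ 418 (2006) 153--160.

\vskip 5pt\noindent
[12] X.\ Li, Sharp concave-function transfer for Lee-type Schatten norm inequalities, arXiv:2608.25989.

\vskip 5pt\noindent
[13] S.\ Ju.\ Rotfel'd, The singular values of a sum of completely continuous operators, Topics in Mathematical Physics, Vol.\ 3, Consultants Bureau, 1969, 73--78.
}

\end{document}
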